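\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ccl}{\operatorname{ccl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\textup{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Galois actions for \cut\ groups by double counting]{Galois actions on the character table of a \cut\ group: a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 16S34, 16U60}
\keywords{\cut\ groups, central units, fields of values, Galois actions, orthogonality relations}

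\begin{document}

\begin{abstract}
A finite group is called a cut group if its integral group ring has no central units besides the trivial ones. B\"achle, Caicedo, Jespers and Maheshwary proved that the Galois actions on the irreducible characters and on the conjugacy classes of such a group are permutation isomorphic. We obtain this theorem by adding up the squared imaginary parts of the character values in two orders. Starting from the definition by units, the proof needs only Dirichlet's unit theorem and basic character theory.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the elements $\pm z$ with $z$ in the center of $G$ are central units of the integral group ring $\ZZ G$. When there are no others, $G$ is called a \emph{\cut\ group}, following G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi \cite{BMP17}. The abelian \cut\ groups were determined by G.~Higman \cite{Hig40}. Work of A.A.~Bovdi \cite{Bov87} and of J.~Ritter and S.K.~Sehgal \cite{RS90} translated the \cut\ property into conditions on characters and on conjugacy classes. In particular, all groups with a rational character table are \cut.

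The Galois group of a suitable cyclotomic field permutes both the rows and the columns of a character table. In general the two actions differ, and even their numbers of fixed points can disagree. The first main theorem of A.~B\"achle, M.~Caicedo, E.~Jespers and S.~Maheshwary \cite[Theorem~3.1]{BCJM21} says that this does not happen for \cut\ groups.

\begin{maintheorem}[B\"achle--Caicedo--Jespers--Maheshwary]\label{main}
Suppose that $G$ is a \cut\ group, that $n$ is a multiple of its exponent and that $\zeta$ is a complex root of unity of order $n$. Then the irreducible characters and the conjugacy classes of $G$ form isomorphic $\Gal(\QQ(\zeta)/\QQ)$-sets. In particular, $G$ has as many rational irreducible characters as rational conjugacy classes.
\end{maintheorem}

The purpose of this article is to give a simpler proof of Theorem~\ref{main}. (The results of \cite{BCJM21} on simple groups and on Sylow subgroups are independent of it and are not treated here.) The proof rests on one observation: in a \cut\ group, a non-real entry of the character table determines the field of values of its row and of its column. A single sum over the non-real entries lying in a field $K$ therefore counts both the rows and the columns with field $K$.

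Section~\ref{sect:preliminaries} fixes the notation and contains the known description of the fields of values of a \cut\ group. The earlier proof quotes its characterizations of \cut\ groups from the literature; to be self-contained, we prove the part we need. In Section~\ref{sect:rationality} we recall the earlier argument and then prove Theorem~\ref{main}, in the form of Theorem~\ref{theo:count}.

\section{Notation and Preliminaries}\label{sect:preliminaries}

Fix a finite group $G$, a multiple $n$ of its exponent and a complex root of unity $\zeta$ of order $n$, and put $\Gamma=\Gal(\QQ(\zeta)/\QQ)$. We write $\Irr(G)$ and $\ccl(G)$ for the sets of irreducible complex characters and of conjugacy classes, and $x^G$ and $\C_G(x)$ for the class and the centralizer of $x\in G$. The \emph{fields of values} of a row and of a column of the character table are
\[
\QQ(\chi)=\QQ\bigl(\chi(x) : x\in G\bigr),\qquad
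\QQ(x)=\QQ\bigl(\chi(x) : \chi\in\Irr(G)\bigr).
\]
For a subfield $K$ of $\QQ(\zeta)$, set
\[
X_K=\{\chi\in\Irr(G) : \QQ(\chi)=K\},\qquad
Y_K=\{x^G\in\ccl(G) : \QQ(x)=K\}.
\]
The members of $X_\QQ$ and $Y_\QQ$ are the \emph{rational} irreducible characters and classes.

From \cite[Chapter~2]{Isa06} we use that the character table is square, that the elements $e_\chi=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g^{-1})g$, for $\chi\in\Irr(G)$, are pairwise orthogonal central idempotents of $\mathbb{C}G$, and the orthogonality relations
\[
\sum_{x\in G}\chi(x)\overline{\psi(x)}=|G|\,\delta_{\chi,\psi},\qquad
\sum_{\chi\in\Irr(G)}\chi(x)\overline{\chi(y)}=|\C_G(x)|\,\delta_{x^G,\,y^G}.
\]

An automorphism $\sigma\in\Gamma$ with $\sigma(\zeta)=\zeta^m$ acts by $\chi^\sigma=\sigma^{-1}\circ\chi$ and $(x^G)^\sigma=(x^m)^G$. Since $\chi(x^m)=\sigma(\chi(x))$ and characters separate classes, every member of $X_K$ or $Y_K$ has stabilizer $\Gal(\QQ(\zeta)/K)$. As $\Gamma$ is abelian, stabilizers are constant on orbits, and so
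\begin{equation}\label{orbits}\tag{O}
X_K \text{ and } Y_K \text{ are disjoint unions of copies of the $\Gamma$-set } \Gamma/\Gal(\QQ(\zeta)/K).
\end{equation}

The \cut\ property enters only through the next lemma, which is known. The assertion on rows goes back to \cite{Bov87,RS90}, and our proof of it is the usual comparison of orders, written with explicit units. For the assertion on columns, see \cite[Proposition~3.2]{BCJM21} and, more generally, \cite[Section~3.2]{dRV24}. We need Dirichlet's unit theorem \cite[Chapter~I, (7.4)]{Neu99}: if a number field has $r$ real and $2s$ non-real embeddings, then the unit group of its ring of integers has rank $r+s-1$. Thus the rank is zero only for $\QQ$ and the imaginary quadratic fields.

\begin{lemma}\label{lem:fields}
If $G$ is \cut, then each of the fields $\QQ(\chi)$, $\chi\in\Irr(G)$, and $\QQ(x)$, $x\in G$, is $\QQ$ or imaginary quadratic.
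\end{lemma}

\begin{proof}
Let $u$ be a unit of the ring of integers $R$ of $K=\QQ(\chi)$. As $R/|G|R$ is finite, some power $v=u^k$ with $k\geqslant1$ is congruent to $1$ modulo $|G|R$, and then so is $v^j$ for every $j\in\ZZ$. Put
\[
z_j\ =\ 1+\sum_{\tau\in\Gal(K/\QQ)}\tau(v^j-1)\,e_{\tau\circ\chi}
\ =\ 1+\chi(1)\sum_{g\in G}\Tr_{K/\QQ}\Bigl(\frac{v^j-1}{|G|}\,\chi(g^{-1})\Bigr)g .
\]
The second expression shows that $z_j\in\ZZ G$. The characters $\tau\circ\chi$ are distinct, so the first shows that $z_j$ is central, $z_iz_j=z_{i+j}$, $z_0=1$ and $z_1e_\chi=ve_\chi$. Hence $z_1$ is a central unit of $\ZZ G$. It has finite order because $G$ is \cut, and therefore so do $v$ and $u$. By Dirichlet's theorem, $K$ is $\QQ$ or imaginary quadratic.

In particular, all character values have rational real part. Products of characters are characters, so the $\QQ$-span of the numbers $\chi(x)$, $\chi\in\Irr(G)$, is a $\QQ$-subalgebra of $\QQ(\zeta)$ and thus equals $\QQ(x)$. Hence every real element of $\QQ(x)$ is rational. Complex conjugation therefore acts on $\QQ(x)$ with fixed field $\QQ$, and $\QQ(x)$ is $\QQ$ or imaginary quadratic.
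\end{proof}

\section{Rationality}\label{sect:rationality}

The two actions of $\Gamma$ are isomorphic when all Sylow subgroups of $G$ are abelian, by a result of A.M.~Broshi \cite{Bro71}, whereas $|X_\QQ|\neq|Y_\QQ|$ for certain groups of order $32$; see \cite[Section~6]{Ten12} and \cite[Example~3.3]{BCJM21}.

For \cut\ groups, the proof in \cite{BCJM21}, credited there to B.~Sambale, starts from the fact that all orbits have length at most $2$ and then takes four steps. Brauer's permutation lemma shows that each element of $\Gamma$ fixes equally many rows and columns. Burnside's orbit counting lemma turns this into an equality of numbers of orbits. The bound on the orbit lengths, within an induction on $|\Gamma|$, then shows that each subgroup of $\Gamma$ fixes equally many rows and columns. Finally, a finite $\Gamma$-set is determined by the numbers of fixed points of all subgroups \cite[Lemma~(13.23)]{Isa06}. The later extension by J.~Mart\'inez Madrid and M.~Vergani \cite[Lemma~3.6 and Corollary~3.7]{MV25} relies on the same argument, and we know of no other proof in the literature.

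Identity \eqref{count} below replaces these four steps. Summing over a character table in two orders is a classical device, which yields for instance that there are as many real irreducible characters as real classes. What we add is that for a \cut\ group the sum can be taken one field at a time.

\begin{theorem}\label{theo:count}
If $G$ is \cut, then $|X_K|=|Y_K|$ for every subfield $K$ of $\QQ(\zeta)$, including $K=\QQ$. Consequently, $\Irr(G)$ and $\ccl(G)$ are isomorphic $\Gamma$-sets.
\end{theorem}

\begin{proof}
Let $K$ be imaginary quadratic. If $\chi(x)$ is not real, then $\QQ(\chi)=\QQ(\chi(x))=\QQ(x)$ by Lemma~\ref{lem:fields}. Hence
\begin{equation}\label{count}\tag{S}
\sum_{\chi\in X_K}\ \sum_{x\in G}\bigl|\chi(x)-\overline{\chi}(x)\bigr|^2
\ =\
\sum_{\substack{x\in G\\ \QQ(x)=K}}\ \sum_{\chi\in\Irr(G)}\bigl|\chi(x)-\chi(x^{-1})\bigr|^2 ,
\end{equation}
since both sides have the same non-zero terms. On the left $\chi\neq\overline{\chi}$, so each inner sum is $2|G|$ by row orthogonality. On the right $x$ is not conjugate to $x^{-1}$, so each inner sum is $2|\C_G(x)|$ by column orthogonality, and each class contributes $2|G|$. Dividing by $2|G|$ gives $|X_K|=|Y_K|$.

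By Lemma~\ref{lem:fields}, the only other field of values is $\QQ$. As the character table is square, $|X_\QQ|=|Y_\QQ|$ as well. Now \eqref{orbits} shows that $X_K\simeq Y_K$ as $\Gamma$-sets for every $K$, and thus $\Irr(G)\simeq\ccl(G)$.
\end{proof}

This completes the proof of Theorem~\ref{main}. The argument also gives a formula: for a \cut\ group $G$ and an imaginary quadratic field $K$,
\[
|X_K|\ =\ |Y_K|\ =\ \frac{2}{|G|}\sum_{\substack{\chi\in\Irr(G),\ x\in G\\ \chi(x)\in K}}\bigl(\operatorname{Im}\chi(x)\bigr)^2 .
\]

\begin{example}
Let $G$ be the non-abelian group of order $21$, which is \cut. Its two non-trivial linear characters take the values $(-1\pm\sqrt{-3})/2$ on the $14$ elements of order $3$. Its two irreducible characters of degree $3$ take the values $(-1\pm\sqrt{-7})/2$ on the $6$ elements of order $7$. All other values are rational. The formula gives $\frac{2}{21}\cdot2\cdot14\cdot\frac34=2$ for $\QQ(\sqrt{-3})$ and $\frac{2}{21}\cdot2\cdot6\cdot\frac74=2$ for $\QQ(\sqrt{-7})$.
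\end{example}

\begin{remark}
The same count covers the extension in \cite[Corollary~3.7]{MV25}. There $G$ is assumed to be quadratic rational and semi-rational, that is, all the fields $\QQ(\chi)$ and $\QQ(x)$ have degree at most $2$. Given a quadratic subfield $K$ of $\QQ(\zeta)$, choose $\sigma\colon\zeta\mapsto\zeta^m$ in $\Gamma$ that is non-trivial on $K$, and use the summand
\[
\bigl|\chi(x)-\sigma(\chi(x))\bigr|^2=\bigl|\chi(x)-\chi(x^m)\bigr|^2
\]
on both sides of \eqref{count}. If it is non-zero, then $\chi(x)$ is irrational and $\QQ(\chi)=\QQ(x)$, so the identity still holds. On the left $\sigma\circ\chi\neq\chi$, while on the right $x^m$ is not conjugate to $x$ and has the same centralizer. The inner sums are therefore again $2|G|$ and $2|\C_G(x)|$, and $\Irr(G)\simeq\ccl(G)$ follows as before.
\end{remark}

\begin{thebibliography}{BCJM21}

\bibitem[BCJM21]{BCJM21}
A.~B\"achle, M.~Caicedo, E.~Jespers and S.~Maheshwary, \emph{Global and local properties of finite groups with only finitely many central units in their integral group ring}, J. Group Theory \textbf{24} (2021), 1163--1188; arXiv:1808.03546.

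\bibitem[BMP17]{BMP17}
G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi, \emph{Integral group rings with all central units trivial}, J. Pure Appl. Algebra \textbf{221} (2017), 1955--1965.

\bibitem[Bov87]{Bov87}
A.A.~Bovdi, \emph{The multiplicative group of an integral group ring} (Russian), Uzhgorod, 1987.

\bibitem[Bro71]{Bro71}
A.M.~Broshi, \emph{Galois correspondences between the irreducible characters and the conjugacy classes of finite groups}, J. Algebra \textbf{19} (1971), 441--451.

\bibitem[dRV24]{dRV24}
\'A.~del R\'io and M.~Vergani, \emph{Uniformly semi-rational groups}, arXiv:2411.16563 (2024).

\bibitem[Hig40]{Hig40}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[Isa06]{Isa06}
I.M.~Isaacs, \emph{Character theory of finite groups}, AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem[MV25]{MV25}
J.~Mart\'inez Madrid and M.~Vergani, \emph{Multiplicities of fields of values of conjugacy classes in finite groups}, arXiv:2508.16361 (2025).

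\bibitem[Neu99]{Neu99}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss., vol.~322, Springer, Berlin, 1999.

\bibitem[RS90]{RS90}
J.~Ritter and S.K.~Sehgal, \emph{Integral group rings with trivial central units}, Proc. Amer. Math. Soc. \textbf{108} (1990), 327--329.

\bibitem[Ten12]{Ten12}
J.~Tent, \emph{Quadratic rational solvable groups}, J. Algebra \textbf{363} (2012), 73--82.

\end{thebibliography}

\end{document}
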